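\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}

\title{\Large Covering groups over close local fields and the Kazhdan isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kazhdan isomorphism identifies Hecke algebras of reductive groups over close local fields.
We prove it for every finite topological central extension of every connected reductive group over a local field of positive characteristic, and we show that it preserves characters.
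To this end, we prove that such an extension has an essentially unique transfer to sufficiently close $p$-adic fields.
For tame Brylinski--Deligne covers of split groups, we show that $m$-closeness suffices at level $m$.
\end{abstract}

\section{Introduction}
Two non-archimedean local fields are called $m$-close if their rings of integers are isomorphic modulo the $m$-th powers of the maximal ideals.
A local field of characteristic $p$ is $m$-close to every $p$-adic field with the same residue field and ramification index at least $m$.
Deligne \cite{De} compared the Galois groups of close fields, and Kazhdan \cite{Ka} compared the Hecke algebras of a split reductive group over them.
These two results are the usual way to carry theorems of the local Langlands program from characteristic $0$ to characteristic $p$.

The Kazhdan isomorphism was extended to inner forms of $\mathrm{GL}_n$ by Badulescu \cite{Ba}, and to all connected reductive groups by Ganapathy \cite{Ga2}.
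Versions in which $m$-closeness suffices at level $m$ are due to Howe \cite{Ho} and Lemaire \cite{Le} for $\mathrm{GL}_n$, and to Ganapathy \cite{Ga1} for split groups; see also \cite{Var}.
Li-Huerta \cite{LH} put close fields into a continuous family, and Bartling--Ito \cite{BI} used this family to transfer fundamental lemmas.
All these results concern linear groups.
For covering groups, the only result known to us is the recent isomorphism of Das \cite{Das} for metaplectic groups.

In this paper, we treat all covering groups.
A \emph{cover} of a locally profinite group is a topological central extension of it by a finite abelian group $\mu$.
We do not assume that the cover has an algebraic origin, or that $|\mu|$ is prime to $p$.
Thus the first problem is to find the cover on the $p$-adic side.

Let $F=F_\infty$ be a local field of characteristic $p$.
Let $F_1,F_2,\ldots$ be $p$-adic fields with the same residue field, whose ramification indices tend to infinity.
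A connected reductive group over $F$ determines connected reductive groups over $F_i$ for $i\gg0$.
Write $G=G_\infty$ and $G_i$ for their groups of points.
After choosing uniformizers, one can say that elements $g_i\in G_i$ converge to $g\in G$, and one can speak of continuous families of covers (see \S\ref{scn:prelim}).

\begin{thm}\label{thm:transfer}
Every cover $\wt G$ of $G$ is the fiber at $\infty$ of a family of covers $\wt G_i\to G_i$.
Any two such families are isomorphic for $i\gg0$, by an isomorphism which is the identity on $\wt G$.
\end{thm}

A compact open subgroup $K\subset\wt G$ then determines compact open subgroups $K_i\subset\wt G_i$ for $i\gg0$.
Our main theorem compares their Hecke algebras.

\begin{thm}\label{thm:hecke}
Let $(\wt G_i)$ be a family of covers, and let $K\subset\wt G$ be a compact open subgroup.
For $i\gg0$, there is a $\mu$-equivariant bijection
\[
K\backslash\wt G/K\cong K_i\backslash\wt G_i/K_i
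\]
which commutes with inversion, preserves the number of cosets in a double coset, and induces a ring isomorphism
\[
\Phi_i\colon\ZZ[K\backslash\wt G/K]\cong\ZZ[K_i\backslash\wt G_i/K_i].
\]
If $g_i\to g$, then $KgK$ corresponds to $K_ig_iK_i$ for $i\gg0$.
\end{thm}

In particular, we get a bijection $\pi\mapsto\pi_i$ between the irreducible smooth complex representations of $\wt G$ with nonzero $K$-fixed vectors and those of $\wt G_i$ with nonzero $K_i$-fixed vectors.
It preserves the character by which $\mu$ acts.
Write $\Theta_\pi$ for the character of $\pi$, regarded as a function on the regular semisimple set.

\begin{thm}\label{thm:char}
The bijection $\pi\mapsto\pi_i$ preserves temperedness and the Plancherel measure, where $K$ and $K_i$ have volume $1$.
Suppose that $\gamma_i\to\gamma$ and that the image of $\gamma$ in $G$ is regular semisimple.
Then there is an $i_0$, independent of $\pi$, such that $\Theta_{\pi_i}(\gamma_i)=\Theta_\pi(\gamma)$ for all $i\geq i_0$.
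\end{thm}

The proofs of these theorems do not say how close the fields must be.
For the covers of split groups constructed by Brylinski--Deligne \cite{BD}, we obtain the same bound as Howe and Ganapathy do in the linear case.
Such a cover is given by a bilinear form $D$ on the cocharacter lattice and a homomorphism $\eta$ from the coroot lattice to the multiplicative group of the field (see \cite[\S\S2--3]{GG}).

\begin{thm}\label{thm:split}
Let $E,E'$ be $m$-close local fields with $m\geq1$ and residue field $\mathbb{F}_q$, and let $n\mid q-1$.
Let $\wt G,\wt G'$ be the $n$-fold covers of a split reductive group over $E,E'$ given by $(D,\eta)$ and $(D,\eta')$, where $\eta$ and $\eta'$ correspond modulo principal units.
Let $J,J'$ be the canonical lifts of the $m$-th congruence subgroups of the standard Iwahori subgroups.
Then there is a $\mu_n$-equivariant bijection of double cosets which induces a ring isomorphism
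\[
\ZZ[J\backslash\wt G/J]\cong\ZZ[J'\backslash\wt G'/J'].
\]
\end{thm}

Kazhdan first constructs a bijection of double cosets, and then uses the finite presentation of the Hecke algebra to see that it is multiplicative.
We keep the second step, but we cannot begin with the first.
It would require a comparison of cocycles on double cosets arbitrarily far from the identity, whereas we control only bounded sets.
Instead, we show that the homomorphism given by a finite presentation preserves the involution and the canonical trace.
It is then an isometry, and the bijection of double cosets is a consequence.
For $\mu=1$, this gives another proof of the known linear case.

To prove Theorem \ref{thm:transfer}, we copy a cocycle from a large bounded subset of $G$ to $G_i$.
We then extend it to the whole of $G_i$, using the contractibility of the building.
Extending local cocycles by means of a contractible nerve is a standard technique, which goes back to van Est and is familiar from Rips complexes.
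What we have to add is that the action on the building is proper and cobounded uniformly in $i$.

\section{Notations}
Let $k$ be a finite field of characteristic $p$, and put $F=F_\infty=k((\varpi))$ and $\cO=k[[\varpi]]$.
For $i\in\mathbb{N}$, let $F_i$ be a finite extension of $\mathbb{Q}_p$ with ring of integers $\cO_i$, uniformizer $\varpi_i$, residue field $k$ and ramification index $e_i$.
We assume that $e_i\to\infty$.
All normalized valuations are denoted by $v$.
Let $\Nb=\mathbb{N}\cup\{\infty\}$ be the one-point compactification.
We omit the index $\infty$, and we discard finitely many $i\in\mathbb{N}$ whenever necessary.

Let $H$ be a unimodular locally profinite group and $K$ a compact open subgroup.
We write $\cH(H,K)$ for the convolution algebra of compactly supported bi-$K$-invariant complex measures on $H$.
For $h\in H$, let $t_h\in\cH(H,K)$ be the probability measure on $KhK$.
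Then
\begin{equation}\label{eqn:product}
t_gt_h=\int_Kt_{gkh}\,dk,
\end{equation}
where $K$ has volume $1$.
In particular, $t_gt_h=t_{gh}$ if $gKh\subset KghK$.
This holds, for example, if $g$ or $h$ normalizes $K$.
Define an antilinear involution by $t_h^*=t_{h^{-1}}$.
Define a linear form $\tau$ by $\tau(t_h)=1$ for $h\in K$ and $\tau(t_h)=0$ otherwise.
By (\ref{eqn:product}), we have
\begin{equation}\label{eqn:gram}
\tau(t_gt_h^*)=\begin{cases}[KgK:K]^{-1}&\text{if $KgK=KhK$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The Hecke ring $\ZZ[K\backslash H/K]$ is the $\ZZ$-span of the elements $[KhK:K]\,t_h$.

\section{Preliminaries on families of close fields}\label{scn:prelim}
\subsection{Families of groups}
We use the family of fields of \cite{LH}; see also \cite[\S2.1]{BI}.
Teichm\"uller expansions give homeomorphisms
\[
F\to F_i,\qquad\sum a_j\varpi^j\mapsto\sum[a_j]\varpi_i^j.
\]
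They identify $\coprod_{i\in\Nb}F_i$ with $\Nb\times F$, and we use the product topology.
They induce ring isomorphisms $\cO/\varpi^{e_i}\cong\cO_i/\varpi_i^{e_i}$.
Hence the fiberwise field operations are continuous.

Let $A$ be the ring of germs at $\infty$ of convergent sequences $x_i\in F_i$.
It is a local ring with residue field $F$.
It is henselian, because Newton's method for lifting a simple root converges in $F_i$ uniformly for $i\gg0$.

Let $\mathcal{X}$ be an affine $A$-scheme of finite presentation.
Its equations define an $F_i$-scheme $\mathcal{X}_{F_i}$ for $i\gg0$.
We put
\[
X_i=\mathcal{X}_{F_i}(F_i),\qquad\mathbf{X}=\coprod_{i\in\Nb}X_i,
\]
and we use the same convention for other letters.
The space $\mathbf{X}$ is a closed subspace of some $\Nb\times F^N$, and morphisms of $A$-schemes induce continuous maps.
A sequence is called \emph{bounded} if it lies in a compact subset of $\mathbf{X}$.
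If $\mathcal{X}$ is smooth, then every point of $X$ is a limit of points $x_i\in X_i$, since $A$ is henselian.

\begin{defi}
Let $\cG$ be a reductive group scheme over $A$.
A family of covers is given by a locally constant function
\[
\mathbf{c}\colon\coprod_{i\in\Nb}G_i\times G_i\to\mu
\]
which is a normalized $2$-cocycle on each fiber.
Its members are the covers $\wt G_i=\mu\times G_i$ defined by these cocycles, and its total space is $\wt{\mathbf{G}}=\mu\times\mathbf{G}$.
An isomorphism of families is a homeomorphism of total spaces which is an isomorphism of central extensions on each fiber.
\end{defi}

For a compact open subset $W\subset\wt G$, choose a compact open subset of $\wt{\mathbf{G}}$ whose fiber at $\infty$ is $W$, and let $W_i$ be its other fibers.
Every sequence $w_i\in W_i$ has a convergent subsequence.
If $g_i\to g$ along a subsequence, then for large $i$ in this subsequence we have $g_i\in W_i$ if and only if $g\in W$.
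It follows that $W_i$ does not depend on the choice for $i\gg0$.

\begin{lemm}\label{lem:sets}
Let $V,W\subset\wt G$ be compact open, and let $g_i\to g$.
For $i\gg0$, we have
\begin{gather*}
(V\cup W)_i=V_i\cup W_i,\quad(V\cap W)_i=V_i\cap W_i,\quad(W^{-1})_i=W_i^{-1},\\
(VW)_i=V_iW_i,\quad(gW)_i=g_iW_i,\quad(Wg)_i=W_ig_i,
\end{gather*}
and $W_i$ is empty if and only if $W$ is empty.
Thus compact open subgroups give compact open subgroups, and any given finite coset decomposition or normality relation between them is preserved.
\end{lemm}
\begin{proof}
Suppose that $x_i\in V_iW_i\setminus(VW)_i$ for infinitely many $i$.
Along a subsequence both factors of $x_i$ converge, so $x_i$ converges to a point of $VW$.
This is a contradiction.
Suppose that $x_i\in(VW)_i\setminus V_iW_i$ for infinitely many $i$.
Along a subsequence we have $x_i\to yw$ with $y\in V$ and $w\in W$.
Choose $y_i\to y$.
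Then $y_i\in V_i$ and $y_i^{-1}x_i\in W_i$ for large $i$, again a contradiction.
The other assertions are proved in the same way.
\end{proof}

\subsection{Reductive groups in families}\label{ssc:reductive}
Fix a connected reductive group over $F$.
Since $A$ is henselian, it is the closed fiber of a reductive group scheme $\cG$ over $A$, which is unique up to isomorphism \cite[XXIV, 1.21]{SGA3}.
This defines the groups $G_i$ of the introduction.

A maximal split torus of $\cG_F$ lifts to a split torus $\mathcal{S}\subset\cG$, by the smoothness of the scheme of homomorphisms from a torus \cite[XI, 4.2]{SGA3}.
Let $\mathcal{M}$ be its centralizer.
A general cocharacter $\lambda$ of $\mathcal{S}$ defines opposite parabolic subgroups $\mathcal{M}\mathcal{U}$ and $\mathcal{P}^-=\mathcal{M}\mathcal{U}^-$.
The characters of $\mathcal{M}_F$ and of $\cG_F$ extend uniquely over $A$.
We define $\nu\colon\mathbf{M}\to X_*(\mathcal{S})\otimes\RR$ by
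\[
\langle\chi,\nu(x)\rangle=v(\chi(x))\qquad(\chi\in X^*(\mathcal{M})).
\]
This map is locally constant, and is a homomorphism on each fiber.

We need the following result of Guo \cite[Proposition 4.3]{Guo}.
If $\mathcal{L}$ is an anisotropic reductive group scheme over a henselian valuation ring $V$ of arbitrary rank, then $\mathcal{L}(\mathrm{Frac}\,V)=\mathcal{L}(V)$.
Here anisotropic means that there is no proper parabolic subgroup and no central $\mathbb{G}_m$.
This holds as soon as the closed fiber is anisotropic.

\begin{lemm}\label{lem:generation}
For $i\gg0$, the torus $\mathcal{S}_{F_i}$ is a maximal split torus of $\cG_{F_i}$.
There is a compact open subset $C\subset G$ such that $C_i$ generates $G_i$ for $i\gg0$.
\end{lemm}
\begin{proof}
Put $\mathcal{L}=\mathcal{M}/\mathcal{S}$.
Its closed fiber is anisotropic, so $L$ is compact.
We claim that $\mathbf{L}$ is compact after discarding finitely many $i$.
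Otherwise there are elements $l_i\in L_i$, indexed by an infinite subset of $\mathbb{N}$, which leave every compact set.
Choose a non-principal ultrafilter on this subset, let $\cO^*$ be the ultraproduct of the $\cO_i$, and put $V=\cO^*[1/(\varpi_i)_i]$.
This is a localization of a henselian valuation ring, so it is a henselian valuation ring.
The limit along the ultrafilter identifies its residue field with $F$, and $A\to V$ is a local homomorphism.
By Guo's result, $(l_i)$ lies in $\mathcal{L}(V)$.
This means that a subsequence is bounded, which is a contradiction.
The claim follows.
In particular $L_i$ is compact, which proves the first assertion.

The map $M\to L$ is open, and it is surjective by Hilbert's Theorem 90.
Hence there is a compact open subset $C\subset G$ such that $C\cap M$ surjects onto $L$.
Then $C_i\cap M_i$ surjects onto $L_i$ for $i\gg0$.
Indeed, a sequence of points outside the image would have a subsequence converging to some $l\in L$.
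By the smoothness of $\mathcal{M}\to\mathcal{L}$, this subsequence would lift to a sequence converging to a preimage of $l$ in $C$, a contradiction.

Enlarge $C$ so that it contains $y(\cO^\times)$ and $y(\varpi)$ for all $y$ in a basis of $X_*(\mathcal{S})$.
For $i\gg0$, the subgroup generated by $C_i$ is open and contains $S_i$, hence $M_i$.
Conjugation by $\lambda(\varpi_i)^{\pm1}$ contracts $U_i$ and $U_i^-$, so the subgroup contains these groups too.
Thus it contains the dense subset $U_iP_i^-$ of $G_i$.
An open subgroup is closed, and the lemma follows.
\end{proof}

\section{Isomorphism of Hecke algebras}\label{scn:hecke}
In this section, we fix a family of covers.
A tilde on a subset of $G_i$ denotes its inverse image in $\wt G_i$.

\subsection{A criterion}
\begin{lemm}\label{lem:criterion}
Let $H,H'$ be unimodular locally profinite groups with compact open subgroups $K,K'$.
Let $\mathcal{B}\subset\cH(H,K)\times\cH(H',K')$ be a unital subalgebra stable under $*$.
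Suppose that $\mathcal{B}$ is spanned by a set $\Sigma$ of pairs $(t_h,t_{h'})$, for each of which $h\in K$ if and only if $h'\in K'$.
Let $\Gamma\subset H$ and $\Gamma'\subset H'$ be the unions of the double cosets occurring in $\Sigma$.

Then $\Gamma$ and $\Gamma'$ are subgroups, and $\Sigma$ is the graph of a bijection $K\backslash\Gamma/K\cong K'\backslash\Gamma'/K'$.
This bijection commutes with inversion, preserves the number of cosets in a double coset, and induces an isomorphism of Hecke rings.
\end{lemm}
\begin{proof}
The first projection of $\mathcal{B}$ is the span of the $t_h$ with $h\in\Gamma$.
It is stable under products and $*$, and $t_{gh}$ occurs in $t_gt_h$ with a positive coefficient.
Hence $\Gamma$ is a subgroup, and so is $\Gamma'$.

By assumption, $\tau(f)=\tau(f')$ for all $(f,f')\in\mathcal{B}$.
For two elements $(t_g,t_{g'})$ and $(t_h,t_{h'})$ of $\Sigma$, we obtain $\tau(t_gt_h^*)=\tau(t_{g'}t_{h'}^*)$.
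By (\ref{eqn:gram}), $t_g=t_h$ if and only if $t_{g'}=t_{h'}$, and $[KgK:K]=[K'g'K':K']$.
Thus $\mathcal{B}$ is the graph of a linear bijection which matches the integral bases.
This bijection respects products and $*$, because $\mathcal{B}$ is stable under them.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hecke}}
Let $K_0\subset G$ be the stabilizer of a special point in the apartment of $\mathcal{S}_F$ in the extended building.
Let $M^+$ be the set of $x\in M$ such that $\langle b,\nu(x)\rangle\geq0$ for all roots $b$ of $\mathcal{U}$.
We have $M\cap\ker\nu\subset K_0$ and the Cartan decomposition $G=K_0M^+K_0$ (see \cite[3.3]{Ti}).

The monoid $\nu(M^+)$ is finitely generated.
Choose $a_1,\ldots,a_s\in\wt M^+$ whose images generate it, and choose $a_{j,i}\in\wt M_i$ converging to $a_j$.
A word in $a_1,\ldots,a_s$ gives an element $a\in\wt G$ and elements $a_{(i)}\in\wt G_i$.
For $i\gg0$, we have $\nu(a_{(i)})=\nu(a)$ for all words.
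For each element of $\nu(M^+)$, fix one word representing it, and take the empty word for $0$.
Let $\Lambda$ be the set of these words.
Then $\wt G=\bigcup_{a\in\Lambda}\wt K_0a\wt K_0$.

\begin{lemm}\label{lem:smallK}
There are arbitrarily small open normal subgroups $K\subset\wt K_0$ with the following property.
Put $K_i^+=K_i\cap\wt U_i$ and $K_i^-=K_i\cap\wt P_i^-$.
For $i=\infty$ and for $i\gg0$, we have
\begin{equation}\label{eqn:iwahori}
K_i=K_i^+K_i^-,\qquad a_{j,i}K_i^+a_{j,i}^{-1}\subset K_i^+,\qquad a_{j,i}^{-1}K_i^-a_{j,i}\subset K_i^-.
\end{equation}
\end{lemm}
\begin{proof}
First let $i=\infty$.
In $G$, the congruence subgroups of the parahoric group scheme of the special point are normal in $K_0$ and satisfy (\ref{eqn:iwahori}).
This is their Iwahori decomposition, whose Levi factor is a congruence subgroup of the unique parahoric group scheme of $\mathcal{M}_F$, and hence is normal in $M$ (see \cite[\S5.2]{BT} and \cite{Ga2}).
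Choose a compact open subgroup $Q\subset\wt G$ with $Q\cap\mu=1$.
Let $K\subset Q$ be the lift of a congruence subgroup which is so small that the conjugates of $K$ by $\wt K_0$ and by the $a_j^{\pm1}$ lie in $Q$.
As $Q$ injects into $G$, the required properties pass to $K$.

Now let $k_i\in K_i$ converge to $k^+k^-$ along a subsequence, with $k^\pm\in K^\pm$.
Multiplication $\mathcal{U}\times\mathcal{P}^-\to\cG$ is an open immersion.
Hence for large $i$ we can write $k_i=k_i^+k_i^-$, where $k_i^+\in\wt U_i$ converges to $k^+$ and $k_i^-\in\wt P_i^-$.
Then $k_i^-\to k^-$, so both factors lie in $K_i$ for large $i$.
By compactness, this proves the first equality for $i\gg0$.
Similarly, if $k_i\in K_i^+$ converges to $k$, then $a_{j,i}k_ia_{j,i}^{-1}$ lies in $\wt U_i$ and converges to $a_jka_j^{-1}\in K$.
This proves the first inclusion, and the second is proved in the same way.
\end{proof}

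\begin{proof}[Proof of Theorem \ref{thm:hecke}]
Assume first that $K$ is as in Lemma \ref{lem:smallK}.
Put $\cH=\cH(\wt G,K)$ and $\cH_i=\cH(\wt G_i,K_i)$.
For each $g\in\wt G$, choose $g_i\to g$.
By Lemma \ref{lem:sets}, the germ of the sequence $(t_{g_i})$ depends only on $KgK$.
Thus we obtain a linear map
\begin{equation}\label{eqn:germ}
\cH\to\prod_i\cH_i\Big/\bigoplus_i\cH_i,\qquad t_g\mapsto(t_{g_i}).
\end{equation}
It is multiplicative.
Indeed, given $g$ and $h$, write $K=\coprod_{l=1}^rk_l(K\cap hKh^{-1})$.
Then $t_gt_h=r^{-1}\sum_lt_{gk_lh}$, and the corresponding formula holds for $i\gg0$ by Lemma \ref{lem:sets}.

By Bernstein's theorem, $\cH$ is a finite module over a finitely generated central subalgebra (see \cite[3.4]{Be}, and \cite{FP} for an account for covering groups).
Hence $\cH$ is a finitely presented algebra.
Therefore (\ref{eqn:germ}) lifts to unital homomorphisms $\Phi_i\colon\cH\to\cH_i$ for $i\gg0$.
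Any two lifts agree for $i\gg0$.
For $i\gg0$, the map $\Phi_i$ commutes with $*$, since this can be checked on finitely many generators.

By Lemma \ref{lem:sets}, we may assume that $K_i$ is normal in $\wt K_{0,i}$ and that $k\mapsto k_i$, applied to a set of representatives, gives an isomorphism $\wt K_0/K\cong\wt K_{0,i}/K_i$ which is the identity on $\mu$.
We may also assume that $\Phi_i(t_k)=t_{k_i}$ for these representatives, and that $\Phi_i(t_{a_j})=t_{a_{j,i}}$.
From now on, the bound on $i$ does not depend on the elements considered.

For words $a,b$, the relations (\ref{eqn:iwahori}) give
\[
a_{(i)}K_ib_{(i)}=a_{(i)}K_i^+K_i^-b_{(i)}\subset K_ia_{(i)}b_{(i)}K_i,
\]
also for $i=\infty$.
Hence $t_a$ is the product of the $t_{a_j}$ along the word $a$, and the same holds for $t_{a_{(i)}}$.
Every double coset in $\wt G$ has a representative $kak'$, where $k,k'$ are among our representatives and $a\in\Lambda$.
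We obtain
\[
\Phi_i(t_{kak'})=t_{k_ia_{(i)}k_i'}.
\]
If $a$ is not the empty word, then $\nu(a_{(i)})=\nu(a)\neq0$, so neither $a$ nor $a_{(i)}$ lies in a compact subgroup.
Thus $kak'\notin K$ and $k_ia_{(i)}k_i'\notin K_i$.
If $a$ is the empty word, then $kk'\in K$ if and only if $k_ik_i'\in K_i$.
Therefore Lemma \ref{lem:criterion} applies to the graph of $\Phi_i$, with $\Gamma=\wt G$.

Let $C$ be as in Lemma \ref{lem:generation}.
The set $\wt C$ meets only finitely many double cosets, so $\Gamma'$ contains $\wt C_i$ for $i\gg0$.
Since $\Gamma'$ is a subgroup, it equals $\wt G_i$.
This proves the theorem for $K$.
It also proves that
\begin{equation}\label{eqn:cartan}
\wt G_i=\bigcup_{a\in\Lambda}\wt K_{0,i}\,a_{(i)}\wt K_{0,i}\qquad(i\gg0).
\end{equation}

A general compact open subgroup $Q$ contains such a $K$.
Let $e_Q\in\cH$ be the Haar probability measure on $Q$.
We have $\Phi_i(e_Q)=e_{Q_i}$ for $i\gg0$, so $\Phi_i$ restricts to an isomorphism from $e_Q\cH e_Q=\cH(\wt G,Q)$ onto $\cH(\wt G_i,Q_i)$.
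It matches the probability measures $e_Qt_ge_Q$ on double cosets, and it preserves the unit.
Lemma \ref{lem:criterion} now gives the theorem for $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:char}}
\begin{proof}
The algebra $e_KC_r^*(\wt G)e_K$ is the completion of $\cH(\wt G,K)$ in the Hilbert space representation defined by the trace $\tau$.
Its irreducible representations correspond to the tempered $\pi$ with $\pi^K\neq0$, and the Plancherel measure on them is the spectral decomposition of $\tau$.
Since $\Phi_i$ preserves $*$ and $\tau$, the first assertion follows.

For the second, note that the maps $\Phi_i$ for two nested subgroups are compatible for $i\gg0$, as they agree on generators.
Hence we may assume that $K$ is as in Lemma \ref{lem:smallK}.
We carry out Harish-Chandra's argument \cite{HC} in the family.
He proved in every characteristic that $(x,y)\mapsto x\delta x^{-1}y$ is a submersion $G\times P^-\to G$ when $\delta$ is regular semisimple.

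Let $\Omega\subset\wt G$ be a compact open neighborhood of $\gamma$ lying over the regular semisimple set.
Consider the maps
\[
\Omega_i\times\wt K_{0,i}\times K_i^-\to\Omega_i\times\wt G_i,\qquad(\delta,x,y)\mapsto(\delta,x\delta x^{-1}y).
\]
We use the Haar measures defined by invariant volume forms over $A$.
Near a point over $\infty$, these maps come from a smooth morphism of smooth $A$-schemes.
In suitable \'etale coordinates over $A$, it is a linear projection.
By Newton's method, \'etale coordinates identify a neighborhood of the point in the total space with an open subset of some $\Nb\times F^N$.
In these coordinates, our measures have locally constant densities with respect to the Haar measure of $F^N$.
Since the source is compact, finitely many such neighborhoods cover all fibers with $i\gg0$.

It follows that the direct images of the measures have densities $\varphi_i(\delta,g)$ which form a locally constant, compactly supported function on the total space.
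Choose an open normal subgroup $K'\subset\wt K_0$, contained in $K$, such that $\varphi(\delta,xg)=\varphi(\delta,g)$ for $x\in K'$.
By the compactness argument of Lemma \ref{lem:sets}, $\varphi_i(\delta,\cdot)$ is left $K_i'$-invariant for all $\delta\in\Omega_i$ and $i\gg0$.

Let $i\gg0$ or $i=\infty$, and let $(\rho,V)$ be an irreducible smooth representation of $\wt G_i$ with $V^{K_i}\neq0$.
For $\delta\in\Omega_i$, let $R_\delta$ be the average of $\rho(x\delta x^{-1})$ over $x\in\wt K_{0,i}$.
On $V^{K_i^-}$, this operator is a constant multiple of $\rho(\varphi_i(\delta,\cdot))$, so it takes values in $V^{K_i'}$.
By (\ref{eqn:iwahori}), we have $\rho(a_{(i)})V^{K_i}\subset V^{K_i^-}$.
By (\ref{eqn:cartan}), the space $V$ is therefore spanned by the $\wt K_{0,i}$-translates of $V^{K_i^-}$.
Since $R_\delta$ commutes with $\wt K_{0,i}$, we get $R_\delta V\subset V^{K_i'}$.
For $f\in C_c^\infty(\Omega_i)$, averaging $f$ under conjugation now gives
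\[
\operatorname{tr}\rho(f)=\int f(\delta)\operatorname{tr}R_\delta\,d\delta
=\int f(\delta)\operatorname{tr}\rho(e_{K_i'}\,\delta\,e_{K_i'})\,d\delta.
\]
Thus $\Theta_\rho(\delta)=\operatorname{tr}\rho(e_{K_i'}\,\delta\,e_{K_i'})$.
The isomorphism of Theorem \ref{thm:hecke} for $K'$ sends $e_{K'}\,\gamma\,e_{K'}$ to $e_{K_i'}\,\gamma_i\,e_{K_i'}$ for $i\gg0$.
None of the bounds on $i$ depends on the representation, so the theorem follows.
\end{proof}

\section{Transfer of covering groups}\label{scn:transfer}
In this section, we use \S\ref{scn:hecke} only for $\mu=1$.

\subsection{Action on the buildings}
Let $\mathfrak{B}_i$ be the extended Bruhat--Tits building of $\cG_{F_i}$.
Fix a basis $(\chi_l)$ of $X^*(\cG)$, and define a norm on $X_*(\mathcal{S})\otimes\RR$ by
\[
\|y\|^2=\sum_b\langle b,y\rangle^2+\sum_l\langle\chi_l,y\rangle^2,
\]
where $b$ runs over the roots of $\mathcal{S}$ in $\cG$.
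By Lemma \ref{lem:generation}, this defines a $G_i$-invariant complete CAT(0) metric $d$ on $\mathfrak{B}_i$ for $i\gg0$.
An element $x\in M_i$ acts on the apartment of $\mathcal{S}_{F_i}$ by the translation $-\nu(x)$.
Choose a point $o_i\in\mathfrak{B}_i$ fixed by the compact group $K_{0,i}$.

\begin{lemm}\label{lem:building}\hfill
\begin{enumerate}
\item[(i)] There is a constant $r_0$, independent of $i$, such that every point of $\mathfrak{B}_i$ is at distance less than $r_0$ from the orbit $G_io_i$.
\item[(ii)] A sequence $g_i\in G_i$, indexed by an infinite subset of $\mathbb{N}$, is bounded if and only if $d(o_i,g_io_i)$ is bounded.
\end{enumerate}
\end{lemm}
\begin{proof}
Every orbit meets the apartment of $\mathcal{S}_{F_i}$, on which $S_i$ acts through the lattice $X_*(\mathcal{S})$.
This proves (i).

By (\ref{eqn:cartan}), we have $g_i\in K_{0,i}a_{(i)}K_{0,i}$ for some $a\in\Lambda$ depending on $i$.
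For a point $y$ of the apartment and any $n\geq1$, the triangle inequality gives
\[
n\|\nu(a)\|=d(y,a_{(i)}^ny)\leq2d(y,o_i)+n\,d(o_i,a_{(i)}o_i).
\]
Hence $d(o_i,g_io_i)=d(o_i,a_{(i)}o_i)\geq\|\nu(a)\|$.
If the left side is bounded, then only finitely many words occur, so $(g_i)$ is bounded.
The same inequality shows that the stabilizer of $o_i$ is exactly $K_{0,i}$.

For the converse, we may assume that $g_i\to g$.
By Lemma \ref{lem:sets}, the orbit of $g_io_i$ under the stabilizer of $o_i$ has $[K_0gK_0:K_0]$ elements for large $i$.
Move the pair $(o_i,g_io_i)$ by an element of $G_i$ to a pair $(y,y')$ in the apartment.
For a root $b$, let $U_{b,y}$ be the stabilizer of $y$ in the root group of $b$ in $G_i$.
This compact open subgroup of the root group is an increasing function of the $b$-coordinate of $y$.
Let $n_b>0$ generate $\langle b,X_*(\mathcal{S})\rangle$.
Increasing the $b$-coordinate by $n_b$ makes the group strictly larger, because it amounts to conjugating by an element of $S_i$ which does not preserve the Haar measure of the root group.
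Thus $\langle b,y-y'\rangle\geq jn_b$ implies
\[
2^j\leq[U_{b,y}:U_{b,y'}]\leq[K_0gK_0:K_0].
\]
Applying this to $b$ and $-b$, we see that $|\langle b,y-y'\rangle|$ is bounded independently of $i$.
Finally, $|\langle\chi_l,y-y'\rangle|=|v(\chi_l(g_i))|$ is bounded.
Hence $d(o_i,g_io_i)=\|y-y'\|$ is bounded.
\end{proof}

\subsection{Extension of local cocycles}
Let $r\geq r_0$.
Let $N_{i,n}(r)$ be the set of $(g_1,\ldots,g_n)\in G_i^n$ such that the open balls of radius $r$ with centers
\[
o_i,\quad g_1o_i,\quad g_1g_2o_i,\quad\ldots,\quad g_1\cdots g_no_i
\]
have a common point.
These sets are stable under the face maps of the bar construction.
Hence the functions $N_{i,n}(r)\to\mu$ form a complex.

\begin{lemm}\label{lem:nerve}
The restriction map from the complex of all inhomogeneous cochains $G_i^n\to\mu$ to this complex is surjective, and its kernel is acyclic.
Moreover, $N_{i,1}(r)$ generates $G_i$.
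\end{lemm}
\begin{proof}
The open balls of radius $r$ with centers $go_i$, indexed by $g\in G_i$, cover $\mathfrak{B}_i$ by Lemma \ref{lem:building}(i).
Their nonempty finite intersections are convex, hence contractible.
Let $Z_n$ be the free abelian group on the tuples $(h_0,\ldots,h_n)$ whose balls have a common point.
By the nerve theorem, $Z_\bullet$ computes the homology of the contractible space $\mathfrak{B}_i$.
Thus $Z_\bullet$ is a free resolution of $\ZZ$ over $\ZZ[G_i]$, and its inclusion into the standard resolution is a homotopy equivalence.
Applying $\mathrm{Hom}_{G_i}(-,\mu)$, we find that the restriction map is a quasi-isomorphism.
It is clearly surjective, so its kernel is acyclic.
The last assertion expresses the connectedness of the nerve.
\end{proof}

\begin{prop}\label{prop:extend}
Let $c_0\colon G_i\times G_i\to\mu$ be a locally constant function with $c_0(1,1)=1$ which satisfies the cocycle identity on $N_{i,3}(r)$.
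Then there is a locally constant normalized $2$-cocycle on $G_i$ which agrees with $c_0$ on $N_{i,2}(r)$.
\end{prop}
\begin{proof}
Write $N_n=N_{i,n}(r)$.
By Lemma \ref{lem:nerve}, $c_0|_{N_2}$ extends to a cocycle $c$, which need not be continuous.
It is normalized because $c(1,1)=1$.
Let $H$ be the abstract central extension defined by $c$, and $\sigma\colon G_i\to H$ its tautological section.

For $g\in N_1$ and $k\in K_{0,i}$, both $(g,k)$ and $(k,g)$ lie in $N_2$.
Since $c_0$ is locally constant, $\sigma$ is a homomorphism on some open subgroup $Q\subset K_{0,i}$.
For the same reason, for each $g\in N_1$ and all $k$ close enough to $1$, we have
\begin{equation}\label{eqn:conj}
\sigma(g)\sigma(k)=\sigma(gk)=\sigma(gkg^{-1})\sigma(g).
\end{equation}
Consider the filter generated by the images under $\sigma$ of the open subgroups of $Q$.
By (\ref{eqn:conj}), it is invariant under conjugation by $\sigma(N_1)$.
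This set and $\mu$ generate $H$.
Hence the filter defines a group topology on $H$, for which $H\to G_i$ is a cover.

The set $N_1$ is open and closed, being a union of cosets of $K_{0,i}$, and $\sigma$ is continuous on it by (\ref{eqn:conj}).
Change $\sigma$ outside $N_1$ to obtain a continuous section.
Its cocycle is locally constant.
It agrees with $c$ on $N_2$, since $(g,h)\in N_2$ implies $g,h,gh\in N_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:transfer}}
\begin{proof}
The cover $\wt G\to G$ splits over an open subgroup.
Hence it has a continuous section, and is defined by a locally constant normalized cocycle $c$.
The set $G\times G$ is closed in the second countable, locally compact, totally disconnected space $\coprod_{i\in\Nb}G_i\times G_i$.
Therefore $c$ extends to a locally constant function $\mathbf{c}_0$ on this space.

The coboundary of $\mathbf{c}_0$ is locally constant and is trivial over $\infty$.
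For fixed $r$, every sequence of elements of the $N_{i,3}(r)$ has a convergent subsequence, by Lemma \ref{lem:building}(ii).
Hence the coboundary is trivial on $N_{i,3}(r)$ for $i\gg0$.
We can therefore choose $r_i\to\infty$ such that it is trivial on $N_{i,3}(r_i)$ for $i\gg0$.
By Proposition \ref{prop:extend}, there are locally constant normalized cocycles $c_i$ on $G_i$ which agree with $\mathbf{c}_0$ on $N_{i,2}(r_i)$.

If $g_i\to g$ and $h_i\to h$ along a subsequence, then $(g_i,h_i)\in N_{i,2}(r_i)$ for large $i$, by the other implication in Lemma \ref{lem:building}(ii).
Thus $c_i(g_i,h_i)=c(g,h)$ for large $i$.
This shows that the $c_i$ and $c$ form a family of covers.

For uniqueness, let $\mathbf{c}$ and $\mathbf{c}'$ define families with the same fiber $\wt G$.
The two sections of $\wt G$ differ by a locally constant function $G\to\mu$.
Extend it to $\mathbf{G}$ and change $\mathbf{c}'$ by the resulting coboundary.
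We may then assume that $c=c'$.
As above, there are $r_i\to\infty$ such that $c_i=c_i'$ on $N_{i,2}(r_i)$ for $i\gg0$.
By Lemma \ref{lem:nerve}, $c_i/c_i'$ is the coboundary of a function $b_i\colon G_i\to\mu$ which is trivial on $N_{i,1}(r_i)$.
It defines an isomorphism of central extensions which is continuous near the identity, hence everywhere.
Put $b_\infty=1$.
By Lemma \ref{lem:building}(ii), the $b_i$ form a continuous function on $\mathbf{G}$, so they define the required isomorphism of families.
\end{proof}

\section{The case of split groups}\label{scn:split}
We prove Theorem \ref{thm:split}.
Of the previous results, only Lemma \ref{lem:criterion} is used.
The relations below are the analogues for covers of those in \cite{Ho} and \cite{Ga1}.
Because of Lemma \ref{lem:criterion}, we do not have to show that they give a presentation.

In this section, $\cO$ is the ring of integers of $E$ and $\varpi$ is a uniformizer.
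A prime denotes the corresponding object over $E'$.
We fix an isomorphism $\cO/\varpi^m\cong\cO'/\varpi'^m$ sending $\varpi$ to $\varpi'$.
It gives an isomorphism $E^\times/(1+\varpi^m\cO)\cong E'^\times/(1+\varpi'^m\cO')$.

\subsection{Comparison of subgroups}
Fix a pinning over $\ZZ$ and a Chevalley system extending it.
Let $T$ be the group of $E$-points of the maximal torus, $T_0$ its maximal compact subgroup, $T_m$ its $m$-th congruence subgroup, and $N$ its normalizer.
Let $I$ be the standard Iwahori subgroup, $I^+$ its pro-$p$ radical, and $\ell$ the length function on $N/T_0$.

Since $p\nmid n$, the cover splits uniquely over every pro-$p$ subgroup and over every root group.
We regard these as subgroups of $\wt G$.
The splittings are compatible with conjugation.
For a root $\alpha$, write $x_\alpha$ for the parametrization of the root group in $\wt G$, and put
\[
w_\alpha(a)=x_\alpha(a)x_{-\alpha}(-a^{-1})x_\alpha(a),\qquad h_\alpha(a)=w_\alpha(a)w_\alpha(1)^{-1}.
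\]
For an affine root $\beta=\alpha+j$, put $x_\beta(u)=x_\alpha(\varpi^ju)$ and $w_\beta(u)=w_\alpha(\varpi^ju)$.

\begin{lemm}\label{lem:match}
There are isomorphisms $\wt N/T_m\cong\wt N'/T_m'$ and $\wt I/J\cong\wt I'/J'$ which are the identity on $\mu_n$ and agree on $\wt T_0/T_m$.
They lift the natural isomorphisms for the linear groups.
For corresponding parameters, the first matches the elements $w_\alpha(a)$ for all roots $\alpha$, and the second matches the elements $x_\beta(u)$ for $\beta>0$ and $u\in\cO$.
\end{lemm}
\begin{proof}
By \cite[\S3]{GG}, $\wt T$ is the set $\mu_n\times T$ with the bimultiplicative cocycle
\[
(y_1(a),y_2(b))\mapsto(a,b)_n^{D(y_1,y_2)}.
\]
For simple $\alpha$, the $\mu_n$-component of $h_\alpha(a)$ is expressed by Hilbert symbols in $a$ and $\eta(\alpha^\vee)$, through a formula independent of the field.
The symbol is tame, so it depends only on its arguments modulo principal units.
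We obtain an isomorphism $\wt T/T_m\cong\wt T'/T_m'$ which matches these $h_\alpha(a)$.

The elements $w_\alpha=w_\alpha(1)$ with $\alpha$ simple satisfy the braid relations.
Indeed, each braid relation follows from the fact that a certain product of them conjugates $x_{\pm\alpha_1}$ to $x_{\pm\alpha_2}$, for simple roots $\alpha_1,\alpha_2$, and this fact lifts from the linear group.
They also satisfy
\[
w_\alpha^{-2}=h_\alpha(-1),\qquad zw_\alpha z^{-1}=h_\alpha(\alpha(z))w_\alpha\quad(z\in\wt T).
\]
These relations and those of $\wt T$ reduce every word to the form $zw$, where $z\in\wt T$ and $w$ is a fixed reduced word for an element of the Weyl group.
Hence they present $\wt N$, and our isomorphism extends to $\wt N/T_m$.
Every $w_\alpha(a)$ is conjugate by such a word to $w_{\alpha_1}(\pm a)$ with $\alpha_1$ simple, and the sign is independent of the field.
Thus all $w_\alpha(a)$ are matched.

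The Iwahori group scheme is obtained by the base change $X\mapsto\varpi$ from a smooth group scheme over $\ZZ[X]$, namely the dilatation along the Borel subgroup at $X=0$.
The group $I/J$ is its group of $\cO/\varpi^m$-points.
This gives $I/J\cong I'/J'$, compatibly with the torus and the root coordinates.
Finally, $\wt I/J$ is the semidirect product of $I^+/J$ and the inverse image of the Teichm\"uller subgroup of $T_0$, and the action is computed in $I/J$.
This gives the second isomorphism.
The two isomorphisms agree on the pro-$p$ part of $\wt T_0/T_m$ by the uniqueness of splittings.
\end{proof}

\subsection{Proof of Theorem \ref{thm:split}}
\begin{proof}
For $g$ in $\wt I/J$ or $\wt N/T_m$, put
\[
[g]=(t_g,t_{g'})\in\cH(\wt G,J)\times\cH(\wt G',J'),
\]
where $g'$ is given by Lemma \ref{lem:match}.
Let $\mathcal{B}$ be the span of the pairs
\[
[b][y][c]=(t_{byc},t_{b'y'c'})\qquad(b,c\in\wt I/J,\ y\in\wt N/T_m).
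\]
By the Bruhat decomposition, all double cosets occur on both sides.
Moreover, $byc\in J$ if and only if $y\in\wt T_0/T_m$ and $byc=1$ in $\wt I/J$, which is the same condition on both sides.
Clearly $\mathcal{B}$ is stable under $*$.
By Lemma \ref{lem:criterion}, it remains to show that $\mathcal{B}$ is stable under products.

Let $\beta$ run over the smallest positive affine roots of each gradient.
Then $J$ is the product, in any order, of $T_m$ and the groups $x_\beta(\varpi^m\cO)$.
Similarly, $\wt I$ is the product of $\wt T_0$ and the groups $x_\beta(\cO)$.
We use three relations.
\begin{enumerate}
\item[(1)] If $\ell(y_1y_2)=\ell(y_1)+\ell(y_2)$, then $[y_1][y_2]=[y_1y_2]$.
Indeed, each $\beta>0$ satisfies $y_1\beta>0$ or $y_2^{-1}\beta>0$, so $y_1Jy_2\subset Jy_1y_2J$.
\item[(2)] If $\beta>0$, $y\beta>0$ and $u\in\cO$, then $[y][x_\beta(u)]=[x_{y\beta}(\epsilon u)][y]$ for a unit $\epsilon$.
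This holds in both components, because $\epsilon$ modulo $\varpi^m$ is determined by the class of $y$ in $N/T_m$.
\item[(3)] Let $\beta$ be a simple affine root, put $s=w_\beta(1)$, and let $u\in\cO^\times$.
Then
\begin{align*}
[s^{-1}][s]&=q^{-1}\sum_{z}[x_{1-\beta}(\varpi^{m-1}z)],\\
[s^{-1}][x_\beta(u)][s]&=[x_\beta(-u^{-1})][w_\beta(u^{-1})][x_\beta(-u^{-1})],
\end{align*}
where $z$ runs over representatives of $\cO/\varpi$.
\end{enumerate}
To prove (3), note that the elements $x_\beta(\varpi^mz)$ represent $J/(J\cap sJs^{-1})$.
By (\ref{eqn:product}), for any $u\in\cO$ we have
\[
t_{s^{-1}}t_{x_\beta(u)}t_s=q^{-1}\sum_zt_{x_{-\beta}(-u-\varpi^mz)}.
\]
For $u=0$, this is the first formula.
For a unit $u$, apply the identity
\[
x_{-\beta}(-a)=x_\beta(-a^{-1})w_\beta(a^{-1})x_\beta(-a^{-1})
\]
to $a=u+\varpi^mz$.
The classes of the three factors in $\wt I/J$ and $\wt N/T_m$ do not depend on $z$, and we get the second formula.
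The same computations hold over $E'$.

Every element of $\wt N$ is a product, with lengths adding, of an element of length $0$ and elements $w_\beta(1)$ with $\beta$ simple affine.
By (1), it suffices to show that $[y][b][s]\in\mathcal{B}$ for $s$ of these two kinds.
If $\ell(s)=0$, then (1) and (2) move $[b]$ to the right of $[s]$, and we are done.

Let $s=w_\beta(1)$.
Factor $b$ with $x_\beta(u)$ on the left.
Again (1) and (2) move the other factors to the right of $[s]$.
If $u\in\varpi\cO$, they also move $x_\beta(u)=x_{\beta+1}(u/\varpi)$.
Thus we may assume that $b=x_\beta(u)$, where $u$ is $0$ or a unit.
If $\ell(ys)>\ell(y)$, then $y\beta>0$, and (1) and (2) give
\[
[y][x_\beta(u)][s]=[x_{y\beta}(\epsilon u)][ys]\in\mathcal{B}.
\]
Otherwise $[y]=[y_1][s^{-1}]$, where $y_1=ys$ satisfies $\ell(y_1s)>\ell(y_1)$.
We apply (3).
For $u=0$, the result lies in $\mathcal{B}$ by definition.
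For a unit $u$, we have $w_\beta(u^{-1})\in s\wt T_0$, so the result lies in $\mathcal{B}$ by the previous case.
\end{proof}

\end{document}
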